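\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\Cat}{Cat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Flag-accuracy of Catalan, ideal and MAT-free arrangements]
{Flag-accuracy of Catalan, ideal\\ and MAT-free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

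\begin{abstract}
A free arrangement is flag-accurate if its exponents can be removed one at a time, starting with the largest, by restricting along a flag of flats. M\"ucksch, R\"ohrle and Tran introduced this notion. They showed that the extended Catalan arrangements of types $A$, $B$ and $C$ are flag-accurate, and conjectured the same for all extended Catalan arrangements, for all ideal arrangements, and for all MAT-free arrangements.

We prove the first two conjectures and disprove the third. For Catalan arrangements we show, uniformly in the root system, that every witness for the Weyl arrangement lifts. For ideal arrangements we settle the classical types, which were the remaining cases. Combining the two methods, we show that ideal-Shi arrangements are flag-accurate outside type $E$. The counterexample comes from a strongly chordal graph on $17$ vertices.
\end{abstract}

\maketitle
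\tableofcontents

\section{Introduction and Statements of Results}

A restriction of a free arrangement need not be free, and when it is, its exponents need not occur among the original ones. For many arrangements attached to root systems, however, every initial segment of the exponents is realized by a restriction. This paper is about the question of whether the flats involved can be chosen to be nested.

We start with the relevant notions from \cite{MR21} and \cite{MRT24}. The subscript $\le$ indicates that a tuple is weakly increasing.

\begin{definition}\label{def:FA}
Let $\Ac$ be an essential free arrangement with $\exp(\Ac)=(e_1,\ldots,e_\ell)_\le$.
\begin{enumerate}[(i)]
\item $\Ac$ is \emph{accurate} if for each $1\le d\le\ell$ there is a flat $X$ of dimension $d$ such that $\Ac^X$ is free with exponents $(e_1,\ldots,e_d)$.
\item $\Ac$ is \emph{flag-accurate} if these flats can be chosen to form a flag. Such a flag is a \emph{witness}.
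\item $\Ac$ is \emph{ind-flag-accurate} if it has a witness along which all restrictions, including $\Ac$ itself, are inductively free.
\end{enumerate}
We apply these terms to a central arrangement through its essentialization, and to an affine arrangement through its cone.
\end{definition}

Let $\Phi$ be an irreducible reduced crystallographic root system with simple roots $\Delta$, Coxeter number $h$ and Weyl arrangement $\Ac(\Phi)$, and let $m\ge1$. The cone over the extended Catalan arrangement $\Cat^m$ is free by a theorem of Yoshinaga \cite{Yos04}, and it is accurate by \cite{MR21}. M\"ucksch, R\"ohrle and Tran showed that it is flag-accurate in types $A$, $B$ and $C$ \cite[Thm.~1.14]{MRT24}. They also treated type $G_2$ and, for $m=1$, type $F_4$. Our first result proves their conjecture \cite[Conj.~1.15]{MRT24} that this holds in general.

\begin{theorem}\label{thm:Cat}
Extended Catalan arrangements of all types are flag-accurate.

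More generally, let $\Gamma\subseteq\Delta$, let $X$ be the flat given by $\gamma=0$ for $\gamma\in\Gamma$, and let $F$ be the flat given by $\gamma=m$ for $\gamma\in\Gamma$. If $\exp(\Ac(\Phi)^X)=(b_1,\ldots,b_d)$, then the cone over $(\Cat^m)^F$ is flag-accurate with exponents $(1,mh+b_1,\ldots,mh+b_d)$.
\end{theorem}

In type $A$, all restrictions of $\Cat^m$ are known to have free cones, by work of Nakashima and Tsujie \cite{NT21}. In type $D$, Theorem \ref{thm:Cat} contains Conjectures 5.14 and 5.15 of \cite{MRT24}, see Remark \ref{rem:typeD}.

\bigskip

Next let $\Ic$ be an ideal of the root poset. Its \emph{support} is the subdiagram $\Ic\cap\Delta$ of the Dynkin diagram. The ideal arrangement $\Ac_\Ic$ is MAT-free \cite{ABCHT16}, inductively free \cite{Roe17, CRS19} and accurate \cite{MR21}. Computer calculations in \cite[Thm.~4.8, Rem.~4.9]{MRT24} show that it is flag-accurate if its rank is at most $8$, and ind-flag-accurate if its rank is at most $6$. We prove ind-flag-accuracy in the classical types in every rank. Together with those calculations, this establishes \cite[Conj.~1.10]{MRT24}, and it leaves only finitely many irreducible cases of \cite[Conj.~1.11]{MRT24}.

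\begin{theorem}\label{thm:ideal}
Ideal arrangements are flag-accurate. If the support of $\Ic$ is not of type $E_7$ or $E_8$, then $\Ac_\Ic$ is ind-flag-accurate.
\end{theorem}

The ideal-Shi arrangements $\Shi^m_\Ic$ of Abe and Terao \cite{AT16} lie between the extended Shi and Catalan arrangements. They are accurate \cite{MR21}, and \cite[Prob.~1.16]{MRT24} asks whether they are flag-accurate.

\begin{theorem}\label{thm:idealShi}
If the support of $\Ic$ is not of type $E_6$, $E_7$ or $E_8$, then $\Shi^m_\Ic$ is flag-accurate for every $m\ge1$. In particular, all ideal-Shi arrangements of types $A$, $B$, $C$, $D$, $F_4$ and $G_2$ are flag-accurate.
\end{theorem}

We do not settle the cases excluded from Theorem \ref{thm:idealShi} and from the second part of Theorem \ref{thm:ideal}. For the former, Proposition \ref{prop:lift} gives a sufficient condition which is finite and independent of $m$.

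\bigskip

MAT-free arrangements are accurate \cite{MR21}, and they are flag-accurate in rank at most $4$ \cite[Cor.~3.6]{MRT24}. It was conjectured in \cite{MRT24} that they are always flag-accurate, which would have implied the first part of Theorem \ref{thm:ideal}. This is false.

\begin{theorem}\label{thm:MAT}
There is a strongly chordal graph on $17$ vertices whose graphic arrangement is supersolvable and MAT-free, but not flag-accurate.
\end{theorem}

Thus Problems 1.12 and 1.13 of \cite{MRT24} have negative answers, and \cite[Conj.~6.20]{MRT24} fails.

\bigskip

Section \ref{sec:ideal} places the ideal arrangements of classical type in a class which is closed under suitable deletions and restrictions. Section \ref{sec:Cat} computes the characteristic polynomials of restrictions of Catalan and ideal-Shi arrangements, and derives Theorems \ref{thm:Cat} and \ref{thm:idealShi} by means of Abe's Division Theorem. Section \ref{sec:graph} contains the counterexample. Statements of \cite{MRT24} are numbered as in the arXiv version.

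\section{Preliminaries}

We follow the notation of \cite{OT92}. All arrangements are real.

\subsection{Hyperplane arrangements}

For an arrangement $\Ac$ and an affine subspace $X$, not necessarily a flat, $\Ac_X$ is the set of members of $\Ac$ containing $X$, and $\Ac^X$ is the set of non-empty intersections of $X$ with the other members. The cone $\cc\Ac$ satisfies $\chi(\cc\Ac,t)=(t-1)\chi(\Ac,t)$, and coning commutes with restriction to a flat.

The characteristic polynomial is the value, on the complement of the arrangement, of the valuation which sends an affine subspace of dimension $d$ to $t^d$ \cite{ER98}. Hence for $\Bc\subseteq\Ac$ and $X\in L(\Ac)$ we have
\begin{equation}\label{eq:add}
\chi(\Bc^X,t)=\sum_{\substack{Y\in L(\Ac),\ Y\subseteq X\\ \Bc_Y=\Bc_X}}\chi(\Ac^Y,t).
\end{equation}

\subsection{Free and MAT-free arrangements}

By Terao's Factorization Theorem, the exponents of a free arrangement are the roots of its characteristic polynomial. If $\Ac\setminus\{H\}$ and $\Ac^H$ are inductively free with exponents $(e_1,\ldots,e_{\ell-1},e_\ell-1)$ and $(e_1,\ldots,e_{\ell-1})$, then $\Ac$ is inductively free with exponents $(e_1,\ldots,e_\ell)$, see \cite[\S 4.3]{OT92}.

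Abe's Division Theorem \cite[Thm.~1.1]{Abe16} states that a central arrangement $\Ac$ is free if, for some $H\in\Ac$, the restriction $\Ac^H$ is free and $\chi(\Ac^H,t)$ divides $\chi(\Ac,t)$. Applying it along a flag gives the following.

\begin{lemma}\label{lem:chi}
Let $\Ac$ be an essential central arrangement in $V$, and let $X_1\subset\cdots\subset X_\ell=V$ be flats with $\chi(\Ac^{X_d},t)=\prod_{i=1}^d(t-e_i)$ for all $d$, where $e_1\le\cdots\le e_\ell$. Then $\Ac$ is flag-accurate with exponents $(e_1,\ldots,e_\ell)$, and the flag is a witness.
\end{lemma}

A product of (ind-)flag-accurate arrangements is (ind-)flag-accurate: one interleaves witnesses of the factors, always restricting in a factor with the largest remaining exponent.

Following \cite{CM20}, $\Ac$ is \emph{MAT-free} if it has an ordered partition $(\pi_1|\cdots|\pi_n)$ such that the following hold for each $k$, where $\Ac_{k-1}=\pi_1\cup\cdots\cup\pi_{k-1}$.
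\begin{itemize}
\item[(M1)] The hyperplanes in $\pi_k$ are linearly independent.
\item[(M2)] Their intersection lies in no member of $\Ac_{k-1}$.
\item[(M3)] $|\Ac_{k-1}|-|(\Ac_{k-1})^H|=k-1$ for each $H\in\pi_k$.
\end{itemize}

\subsection{Root systems}

Let $\Phi\subseteq V^*$ have rank $\ell=\dim V$, positive roots $\Phi^+$ and Weyl group $W$. Put $H_\beta^j=\{x\in V\mid\beta(x)=j\}$ and $H_\beta=H_\beta^0$. For a lower ideal $\Ic$ of $\Phi^+$ and $m\ge1$, set
\begin{align*}
\Ac_\Ic&=\{H_\beta\mid\beta\in\Ic\},\\
\Cat^m&=\{H_\beta^j\mid\beta\in\Phi^+,\ j\in\ZZ,\ |j|\le m\},\\
\Shi^m_\Ic&=\Cat^m\setminus\{H_\beta^{-m}\mid\beta\in\Phi^+\setminus\Ic\}.
\end{align*}
The partition of $\Ac_\Ic$ by root heights satisfies (M1)--(M3) \cite{ABCHT16}.

For a flat $X$ of $\Ac(\Phi)$, let $\Phi_X$ be the parabolic subsystem of roots vanishing on $X$, and let $\Delta_X$ be its base contained in $\Phi^+$. A \emph{restricted root} is a form $\beta|_X$ with $\beta\in\Phi\setminus\Phi_X$. A \emph{partial base} is a subset $\Gamma$ of some base of $\Phi$. For such a set we write
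\[
X_\Gamma=\bigcap_{\gamma\in\Gamma}H_\gamma\qquad\text{and}\qquad F_\Gamma=\bigcap_{\gamma\in\Gamma}H^m_\gamma.
\]
We use the following standard facts, cf.~\cite[Ch.~VI]{Bou68}.
\begin{itemize}
\item[(R1)] The partial bases $\Gamma$ with $X_\Gamma=X$ are the bases of $\Phi_X$. If $\phi\in X^*$ defines a hyperplane $K$ of $\Ac(\Phi)^X$, then each such $\Gamma$ extends to a base $\Gamma\cup\{\gamma\}$ of $\Phi_K$ with $\gamma|_X\in\RR_{>0}\phi$.
\item[(R2)] Let $\Gamma\subseteq\Pi$ be partial bases. Define the degree of a root in $\ZZ\Pi$ as the sum of its coefficients on $\Pi\setminus\Gamma$. Then each root of degree at least $2$ is a sum of two roots of positive degree. (The nilradical of a parabolic subalgebra is generated by its part of degree one.)
\item[(R3)] For each ideal $\Ic$ there is a strictly dominant $y\in V$ with $\Phi^+\setminus\Ic=\{\beta\in\Phi\mid\beta(y)>1\}$. This is Shi's bijection between ideals and dominant regions \cite{Shi97}.
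\end{itemize}

\section{Ideal arrangements}\label{sec:ideal}

Ideal arrangements are not closed under restriction, so we work in a larger class. It is described by threshold graphs on $2n+1$ vertices. Threshold graphs on $n$ vertices were used for free subarrangements of type $B_n$ by Edelman and Reiner \cite{ER94}. The numbers $d_i$ below resemble those in the factorization theorem of Haglund and Remmel for shifted Ferrers boards \cite{HR01}.

\subsection{Admissible graphs}

Let $x_1,\ldots,x_n$ be the coordinates of $\RR^n$, and put $x_0=0$ and $x_{-a}=-x_a$. The roots of $B_n$ are the forms $x_a+x_b$ with $a,b\in\{0,\pm1,\ldots,\pm n\}$ and $a\ne\pm b$. Adjacency in a graph is denoted by $\sim$.

\begin{definition}\label{def:adm}
A simple graph $G$ on $\{0,\pm1,\ldots,\pm n\}$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(G1)] The vertices can be listed as $v_1,\ldots,v_{2n+1}$ so that replacing one end of an edge by an earlier vertex, distinct from the other end, always gives an edge.
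\item[(G2)] For $a\neq 0$, the vertices $a$ and $-a$ are not adjacent, and they are not both adjacent to $0$.
\end{itemize}
Put $\Sigma(G)=\{x_a+x_b\mid a\sim b\}$. Let $\Bc(G)$ consist of the hyperplanes $\ker\beta$, where $\beta$ is a root of $B_n$ with $\beta\notin\Sigma(G)\cup-\Sigma(G)$.
\end{definition}

Condition (G1) says that the later neighbours of $v_i$ are $v_{i+1},\ldots,v_{i+\mu_i}$, where $\mu_1,\mu_2,\ldots$ decreases strictly until it reaches $0$. We have $\mu_i=0$ for $i>n$, as otherwise $v_1,\ldots,v_{n+2}$ would form a clique containing a pair $\pm a$. Set
\[
d_i=2(n-i)+1-\mu_i\qquad(1\le i\le n).
\]
The sets $\Sigma(G)$ and $-\Sigma(G)$ are disjoint. Indeed, if $a\sim b$ and $-a\sim-b$ with $a,b\ne0$, then the earliest of these four vertices is adjacent to its negative; the case $b=0$ is excluded by (G2). Hence $|\Bc(G)|=n^2-\sum_i\mu_i=\sum_i d_i$.

\begin{lemma}\label{lem:choice}
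Suppose that $\max_i d_i>0$. Then the list in (G1) and an index $k$ with $d_k=\max_i d_i$ can be chosen so that $a=v_k$ and $b=v_{k+\mu_k+1}$ satisfy $a\ne0$ and $b\ne-a$, and the neighbours of $b$ are exactly $v_1,\ldots,v_{k-1}$.
\end{lemma}

\begin{proof}
Let $k$ be the least index with $d_k$ maximal. Then $k=1$ or $\mu_{k-1}\ge\mu_k+3$. Put $j=k+\mu_k+1$. Since $d_k>0$, we have $j+1\le2n+1$. Both $v_j$ and $v_{j+1}$ have neighbourhood $\{v_1,\ldots,v_{k-1}\}$, so they may be interchanged. If $v_k\neq0$, we can therefore arrange that $v_j\ne-v_k$, and we are done.

Suppose that $v_k=0$. If $\mu_k=0$ or $\mu_k=\mu_{k+1}+1$, then interchanging $v_k$ and $v_{k+1}$ is an automorphism of $G$, and we return to the previous case.

Otherwise $\mu_k\ge\mu_{k+1}+2$. Then $k<n$, because $d_n>0$ forces $\mu_n=0$. Also $d_{k+1}\ge d_k$, so equality holds and $\mu_k=\mu_{k+1}+2$. Now use the index $k+1$. It gives $a=v_{k+1}$ and $b=v_{k+\mu_k}$, and the neighbours of $b$ are $v_1,\ldots,v_k$. Both $a$ and $b$ are adjacent to $0$, so $b\ne-a$ by (G2).
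\end{proof}

Fix $k,a,b$ as in the lemma, and put $\phi=x_a+x_b$ and $H=\ker\phi$. Let $G'$ be $G$ with the edge $ab$ added, and let $G''$ be $G$ with the vertices $a$ and $b$ deleted. We attach the form $x_c|_H$ to a vertex $c$ of $G''$. If $b\ne0$, then $-a$ and $-b$ become a pair of opposite vertices. If $b=0$, then $-a$ becomes the zero vertex. In this way $G''$ is a graph of the kind considered above, with $n-1$ in place of $n$.

Group the roots of $B_n$ other than $\pm\phi$ into \emph{classes}, according to the ray spanned by their restriction to $H$. A class consists of the roots in an open half-plane bounded by $\RR\phi$, and we order it by angle from $-\phi$ to $\phi$. The classes with more than one member are the following, where $c\ne0,\pm a,\pm b$:
\[
\begin{array}{lll}
b\ne0:&\text{(i) }(x_c-x_b,\ x_c+x_a),&\text{(i$'$) }(x_c-x_a,\ x_c+x_b),\\[2pt]
&\text{(ii) }(-x_b,\ x_a-x_b,\ x_a),&\text{(ii$'$) }(-x_a,\ x_b-x_a,\ x_b);\\[2pt]
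b=0:&\text{(iii) }(x_c-x_a,\ x_c,\ x_c+x_a).&
\end{array}
\]
The first members of the classes are exactly the forms $x_c+x_{c'}$ with $c,c'$ distinct, non-opposite vertices of $G''$.

\begin{lemma}\label{lem:triple}
With this notation the following hold.
\begin{enumerate}[(a)]
\item If a member of a class lies in $\Sigma(G)$, then so do all later members, with one possible exception: in (ii) we may have $x_a-x_b\in\Sigma(G)$ and $-x_b,x_a\notin\Sigma(G)$.
\item $G'$ and $G''$ are admissible, $H\in\Bc(G)$, $\Bc(G')=\Bc(G)\setminus\{H\}$ and $\Bc(G'')=\Bc(G)^H$. The elements of $\Sigma(G'')$ correspond to the classes contained in $\Sigma(G)$.
\item The sequence $(d_i)$ for $G'$ is obtained by lowering $d_k$ by one. The sequence for $G''$ is obtained by omitting $d_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbours of $a$ are all other vertices before $b$, and the neighbours of $b$ are all vertices before $a$. By (G2), therefore, $b$ precedes $-a$ and $a$ precedes $-b$. Using (G1) and (G2) we obtain
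\begin{equation}\label{eq:nonadj}
-a\not\sim b,\qquad -a\not\sim0,\qquad\text{and}\qquad c\sim b\ \Longrightarrow\ -c\not\sim a\quad(c\ne0).
\end{equation}
For the first relation, $-a$ does not precede $a$. For the second, $-a\sim0$ would give $a\sim0$. For the third, $c$ precedes $a$, so $-c\sim a$ would give $-c\sim c$.

(a) For (i), (i$'$) and (iii) this follows from (G1) and the order relations just noted. The first two members of (ii$'$) are not in $\Sigma(G)$, by \eqref{eq:nonadj}. In (ii), suppose that $0\sim-b$. Then $0\not\sim b$, so $a$ precedes both $0$ and $-b$. Hence $a\sim-b$ and $a\sim0$.

(b) The graph $G'$ satisfies (G1) for the same list, with $\mu_k$ raised by one. It satisfies (G2) because $b\ne-a$, $a\ne0$ and $-a\not\sim0$. Thus $H\in\Bc(G)$ and $\Bc(G')=\Bc(G)\setminus\{H\}$.

Condition (G1) passes to $G''$. If $b\ne0$, then (G2) holds for the new pair of opposite vertices, since $-a\not\sim-b$ and $-a\not\sim0$. If $b=0$, then (G2) holds because every neighbour of $-a$ is a neighbour of $0$. So $G''$ is admissible. By (a), a class lies in $\Sigma(G)$ if and only if its first member does, which gives the description of $\Sigma(G'')$.

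A class $C$ contributes no hyperplane to $\Bc(G)^H$ if and only if $C\subseteq\Sigma(G)\cup-\Sigma(G)$. It remains to show that in this case $C$ or $-C$ is contained in $\Sigma(G)$. Suppose not. By (a), applied to $C$ and $-C$, the first member of $C$ lies in $-\Sigma(G)$ and the last lies in $\Sigma(G)$. Replacing $C$ by $-C$ if necessary, we may assume that $C$ is of type (i), (ii) or (iii).
\begin{itemize}
\item In type (i) we get $-c\sim b$ and $c\sim a$, contrary to \eqref{eq:nonadj}.
\item In type (ii) we get $0\sim b$, so $0$ precedes $a$. The middle member gives $a\sim-b$, because $-a\not\sim b$. Then $0\sim-b$, contrary to (G2).
\item In type (iii) both $c$ and $-c$ are adjacent to $a$. The middle member shows that one of them is adjacent to $b=0$, contrary to \eqref{eq:nonadj}.
\end{itemize}

(c) The claim for $G'$ is clear. The sequence $\mu$ for $G''$ is $(\mu_1-2,\ldots,\mu_{k-1}-2,\mu_{k+1},\mu_{k+2},\ldots)$, and $n$ is replaced by $n-1$.
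\end{proof}

\begin{theorem}\label{thm:adm}
If $G$ is admissible, then $\Bc(G)$ is ind-flag-accurate with exponents $(d_1,\ldots,d_n)$.
\end{theorem}

\begin{proof}
We use induction on $|\Bc(G)|=\sum_i d_i$. If no $d_i$ is positive, then all $d_i$ vanish and $\Bc(G)$ is empty. Otherwise Lemma \ref{lem:triple} and the induction hypothesis show that $\Bc(G)$ is inductively free with the stated exponents. They also show that $\Bc(G)^H$ is ind-flag-accurate, with the largest exponent $d_k$ omitted.
\end{proof}

\subsection{Ideals of classical type}\label{ssec:classical}

Let $\Phi$ be of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$, realized on $\RR^n$ as usual, and choose $y$ for $\Ic$ as in (R3). In type $A$ we may translate $y$ so that all its coordinates exceed $1$. In type $D$ we may assume that all coordinates are positive, after applying the diagram automorphism and perturbing $y$. Put
\[
\lambda_a=x_a(y)-\tfrac12\quad(a\ne0),\qquad
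\lambda_0=\begin{cases}-\frac12&\text{in type }B,\\ 0&\text{in type }C,\\ \frac12&\text{in types }A\text{ and }D.\end{cases}
\]
Let $G_\Ic$ be the graph in which distinct vertices $a,b$ are adjacent if $\lambda_a+\lambda_b>0$. Listing the vertices by decreasing $\lambda$ gives (G1), and (G2) is immediate.

Up to positive scalars, the roots of $\Phi$ in $\Sigma(G_\Ic)$ are those in $\Phi^+\setminus\Ic$. The positive roots of $B_n$ which are not proportional to a root of $\Phi$ all lie in $\Sigma(G_\Ic)$. Therefore $\Bc(G_\Ic)=\Ac_\Ic$.

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
The essentialization of $\Ac_\Ic$ is a product of ideal arrangements, one for each component of the support. The factors of classical type are ind-flag-accurate by Theorem \ref{thm:adm}. The other factors have rank at most $8$, so they are flag-accurate by \cite[Thm.~4.8]{MRT24}. Those of rank at most $6$ are ind-flag-accurate by \cite[Rem.~4.9]{MRT24}.
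\end{proof}

\section{Extended Catalan and ideal-Shi arrangements}\label{sec:Cat}

In this section $\Ac=\Ac(\Phi)$.

\subsection{A shift formula for restrictions}

We count lattice points in dilated alcoves. This is the method by which Athanasiadis \cite{Ath04} proved that $\chi(\Cat^m,t)=\chi(\Ac,t-mh)$. Faces of alcoves were used to study restrictions of $\Ac$ by Sommers \cite{Som97}. For shift formulas for other unrestricted deformations, see \cite{Yos18, ATY20, AbTr24}.

\begin{proposition}\label{prop:shift}
Let $\Sigma\subseteq\Phi$ and $\Ss=\Cat^m\setminus\{H_\beta^m\mid\beta\in\Sigma\}$. If $\Gamma$ is a partial base disjoint from $\Sigma$, then
\[
\chi(\Ss^{F_\Gamma},t)=\sum_{\Pi}\chi(\Ac^{X_\Pi},t-mh),
\]
where $\Pi$ runs over the partial bases with $\Gamma\subseteq\Pi\subseteq\Gamma\cup\Sigma$.
\end{proposition}

\begin{proof}
Let $Z$ be the coweight lattice, $Q^\vee$ the coroot lattice, $f=[Z:Q^\vee]$ and $T_q=Z/qQ^\vee$. Let $N$ be the product of the absolute values of the non-zero minors of the matrix expressing $\Phi^+$ in terms of $\Delta$. There are infinitely many $q$ such that both $q$ and $q'=q-mh$ are prime to $N$. Indeed, only the prime $2$ could obstruct this, but $h$ is even outside type $A$, and $N=1$ in type $A$. It suffices to prove the formula for $t=q$ with $q$ large and of this kind.

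For a large modulus $q$ prime to $N$, consider the system of congruences $\beta(x)\equiv j \pmod q$ attached to a set of hyperplanes $H_\beta^j$ of $\Cat^m$. By the Smith normal form, it has $fq^d$ solutions in $T_q$ if the hyperplanes meet in dimension $d$, and none if they do not meet.

A root is constant on $F_\Gamma$ only if it lies in $\ZZ\Gamma$, and its value is then $m$ times its height with respect to $\Gamma$. So the hyperplanes of $\Ss$ containing $F_\Gamma$ are just the $H^m_\gamma$ with $\gamma\in\Gamma$. By inclusion-exclusion, $f\chi(\Ss^{F_\Gamma},q)$ is the number of $x\in T_q$ such that
\begin{equation}\label{eq:count}
\beta(x)\not\equiv j\quad(\beta\in\Phi,\ |j|<m)\qquad\text{and}\qquad\Gamma\subseteq\{\beta\in\Phi\mid\beta(x)\equiv m\}\subseteq\Gamma\cup\Sigma.
\end{equation}

Let $\Delta=\{\alpha_1,\ldots,\alpha_\ell\}$, and let $-\alpha_0$ be the highest root. The affine roots $\beta+qj$ have the simple system $a_0=\alpha_0+q$ and $a_i=\alpha_i$ for $i\ge1$. The group $W\ltimes qQ^\vee$ acts simply transitively on the alcoves. Define
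\begin{align*}
P_m(q)&=\{(w,y)\in W\times Z\mid a_i(y)\ge m\text{ for }0\le i\le\ell\},\\
\Pi(w,y)&=\{w\alpha_i\mid a_i(y)=m\}.
\end{align*}
Each affine root is, up to sign, a non-negative integer combination of the $a_i$. So for $(w,y)\in P_m(q)$ every affine root has absolute value at least $m$ at $y$, and those with value $m$ are simple. It follows that $(w,y)\mapsto wy$ is a bijection from $P_m(q)$ onto the set of $x\in T_q$ satisfying the first condition in \eqref{eq:count}. Moreover $\Pi(w,y)=\{\beta\mid\beta(wy)\equiv m\}$. Thus $f\chi(\Ss^{F_\Gamma},q)$ counts the pairs in $P_m(q)$ with $\Gamma\subseteq\Pi(w,y)\subseteq\Gamma\cup\Sigma$.

Let $\rho^\vee\in Z$ take the value $1$ on each simple root, so that $\alpha_0(\rho^\vee)=1-h$. Define $P_0(q')$ and its sets $\Pi(w,y)$ as above, with $(0,q')$ in place of $(m,q)$. The map $(w,y)\mapsto(w,y-m\rho^\vee)$ is a bijection $P_m(q)\to P_0(q')$ which preserves $\Pi(w,y)$.

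For $x\in Z$, put $\Phi(x)=\{\beta\mid\beta(x)\equiv0\pmod{q'}\}$. The alcoves of level $q'$ whose closure contains $x$ correspond to the bases of $\Phi(x)$, through their walls at $x$. Hence $(w,y)\mapsto(wy,\Pi(w,y))$ is a bijection from $P_0(q')$ onto the set of pairs $(x,\Pi)$, where $x\in T_{q'}$ and $\Pi$ is a base of $\Phi(x)$.

If a root $\beta$ lies in the span of $\Phi(x)$, then $N\beta\in\ZZ\Phi(x)$ by Cramer's rule, so $\beta\in\Phi(x)$. Thus $\Phi(x)$ is parabolic and $\Pi$ is a partial base. Finally, for a fixed partial base $\Pi$, the number of $x\in T_{q'}$ with $\Phi(x)=\Phi_{X_\Pi}$ is $f\chi(\Ac^{X_\Pi},q')$, again by inclusion-exclusion. Summing over $\Pi$ gives the formula.
\end{proof}

\subsection{Extended Catalan arrangements}

\begin{proof}[Proof of Theorem \ref{thm:Cat}]
Weyl arrangements and all their restrictions are flag-accurate \cite[Cor.~1.7, Thm.~4.4]{MRT24}. Let $X=X_0\supset X_1\supset\cdots\supset X_d=\{0\}$ be a witness for $\Ac^X$, indexed by codimension in $X$, and suppose that $b_1\le\cdots\le b_d$. By (R1) there are partial bases $\Gamma=\Gamma_0\subset\cdots\subset\Gamma_d$ with $X_{\Gamma_i}=X_i$. The flats $F_i=F_{\Gamma_i}$ form a flag in $F$. Proposition \ref{prop:shift} with $\Sigma=\emptyset$ gives
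\[
\chi\bigl(\cc((\Cat^m)^{F_i}),t\bigr)=(t-1)\chi(\Ac^{X_i},t-mh)=(t-1)\prod_{j=1}^{d-i}(t-mh-b_j).
\]
Lemma \ref{lem:chi} now proves the second assertion. The first is the case $\Gamma=\emptyset$.
\end{proof}

For $\Gamma=\emptyset$ we may apply an element of $W$ to arrange that $\Gamma_\ell=\Delta$. So $\Cat^m$ has a simple root witness in the sense of \cite[Def.~5.6]{MRT24}.

\begin{remark}\label{rem:typeD}
Let $\Phi$ be of type $D_N$. Choose $\Gamma$ among the roots $x_i-x_{i+1}$ so that it joins the coordinates into blocks of sizes $s_1,\ldots,s_p$, of which $r$ exceed $1$. The means $c_i$ of the blocks are coordinates on $F$. In them, $(\Cat^m)^F$ is given by
\begin{align*}
c_i\pm c_j&\in\{-\kappa_{ij},-\kappa_{ij}+1,\ldots,\kappa_{ij}\}&&(i<j,\ \kappa_{ij}=m(s_i+s_j)/2),\\
2c_i&\in\{-m(s_i-1),\ldots,m(s_i-1)\}&&(s_i>1).
\end{align*}
Here $h=2N-2$ and $\exp(\Ac^X)=(1,3,\ldots,2p-3,p+r-1)$. Up to translation, the block sizes $(2^r,1^{p-r})$ and $(2n+3,2^{p-1})$ give the arrangements $\mathscr D^r_p(m)$ and $\mathscr F_p(m,n)$ of \cite[Conj.~5.14, Conj.~5.15]{MRT24}. So both conjectures follow from Theorem \ref{thm:Cat}. The remaining cases, $m=0$ and $N\le2$, concern restrictions of Weyl arrangements and arrangements with at most two parallel classes, where the claims are immediate.
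\end{remark}

\subsection{Ideal-Shi arrangements}

Fix an ideal $\Ic$ and put $\Sigma=\Phi^+\setminus\Ic$. The map $x\mapsto-x$ takes $\Shi^m_\Ic$ to the arrangement $\Ss$ of Proposition \ref{prop:shift}. Since $\Ss$ need not be $W$-invariant, the choice of $\Gamma$ for a given flat now matters.

For $X\in L(\Ac)$, let $\Sigma^X$ be the set of restricted roots $\psi$ such that every root restricting to a positive multiple of $\psi$ lies in $\Sigma$.

\begin{definition}\label{def:adapted}
A partial base $\Gamma$ with $X=X_\Gamma$ is \emph{adapted} to $\Ic$ if the following hold.
\begin{itemize}
\item[(A1)] $\Gamma\cap\Sigma=\emptyset$ and $\Delta_X\subseteq\Ic\cup\Delta$.
\item[(A2)] If $\beta\in\Sigma$ and $\Gamma\cup\{\beta\}$ is a partial base, then $\beta|_X\in\Sigma^X$.
\end{itemize}
An \emph{adapted witness} for $\Ic$ is a chain $\emptyset=\Gamma_0\subset\cdots\subset\Gamma_r$ of adapted partial bases, where $r$ is the rank of $\Ac_\Ic$, such that the flats $X_{\Gamma_i}$ lie in $L(\Ac_\Ic)$ and form a witness for $\Ac_\Ic$.
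\end{definition}

If $X\in L(\Ac_\Ic)$, then $\Delta_X\subseteq\Ic$, because $\Ic\cap\Phi_X$ is an ideal of $\Phi_X\cap\Phi^+$ of full rank. In this case $\Delta_X$ is adapted. Indeed, the roots which occur in (A2) are non-negative combinations of $\Delta_X\cup\{\beta\}$ involving $\beta$, so they lie above $\beta$ in the root poset.

We also note that for flats $Y\subseteq X$ of $\Ac$,
\begin{equation}\label{eq:standard}
\Delta_X\subseteq\Ic\cup\Delta\ \text{ and }\ \Phi_Y\cap\Ic\subseteq\Phi_X\quad\Longrightarrow\quad\Delta_X\subseteq\Delta_Y.
\end{equation}
This is clear for the elements of $\Delta_X\cap\Delta$. An element of $\Delta_X\cap\Ic$ is a sum of elements of $\Delta_Y$. These lie in $\Ic$ and hence in $\Phi_X$, so there is only one summand.

\begin{lemma}\label{lem:adapted}
If $\Gamma$ is adapted and $X=X_\Gamma$, then $\chi(\Ss^{F_\Gamma},t)=\chi(\Ac_\Ic^X,t-mh)$.
\end{lemma}

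\begin{proof}
By Proposition \ref{prop:shift} and \eqref{eq:add}, it suffices to show that $\Pi\mapsto X_\Pi$ is a bijection from the partial bases with $\Gamma\subseteq\Pi\subseteq\Gamma\cup\Sigma$ onto the flats $Y\subseteq X$ with $\Phi_Y\cap\Ic\subseteq\Phi_X$.

Let $\Pi$ be such a partial base, put $Y=X_\Pi$, and grade $\Phi_Y$ as in (R2). The roots of degree one lie in $\Sigma$ by (A2). A root which is a sum of two elements of $\Sigma$ lies in $\Sigma$. So by (R2) all roots of positive degree lie in $\Sigma$. Hence $\Phi_Y\cap\Ic\subseteq\Phi_X$. Moreover, the positive system of $\Pi$ is the union of that of $\Gamma$ and $(\Phi_Y\cap\Phi^+)\setminus\Phi_X$. Thus $Y$ determines $\Pi$.

Conversely, let $Y$ be such a flat. Then $\Delta_X\subseteq\Delta_Y$ by \eqref{eq:standard}. Choose $w$ in the Weyl group of $\Phi_X$ with $w\Delta_X=\Gamma$, and put $\Pi=w\Delta_Y$. Then $X_\Pi=Y$ and $\Pi\setminus\Gamma\subseteq(\Phi_Y\cap\Phi^+)\setminus\Phi_X\subseteq\Sigma$.
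\end{proof}

\begin{proposition}\label{prop:lift}
If $\Ic$ has an adapted witness, then $\Shi^m_\Ic$ is flag-accurate for every $m\ge1$.
\end{proposition}

\begin{proof}
Number the simple roots so that $J=\Ic\cap\Delta=\{\alpha_1,\ldots,\alpha_r\}$. The last term $\Gamma_r$ of the adapted witness is a base of the subsystem spanned by $J$. Hence $\Gamma_r=-wJ$ for some $w$ in the Weyl group of this subsystem.

For $r<i\le\ell$, put $\Gamma_i=-w\{\alpha_1,\ldots,\alpha_i\}$ and $X_i=X_{\Gamma_i}$. Then $\Delta_{X_i}=\{\alpha_1,\ldots,\alpha_i\}$, and $\Gamma_i\setminus\Gamma_r$ consists of negative roots. Every positive root outside $\Phi_{X_i}$ restricts into $\Sigma^{X_i}$. So $\Gamma_i$ is adapted, and $\Ac_\Ic^{X_i}$ is empty.

Let $\exp(\Ac_\Ic)=(e_1,\ldots,e_\ell)_\le$, including $\ell-r$ zeros. By (A1), the $F_{\Gamma_i}$ are flats of $\Ss$. Lemma \ref{lem:adapted} gives
\[
\chi(\Ss^{F_{\Gamma_i}},t)=\prod_{j=1}^{\ell-i}(t-mh-e_j)\qquad(0\le i\le\ell).
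\]
Now apply Lemma \ref{lem:chi} to the cones.
\end{proof}

Adapted witnesses can be built one root at a time. Call a non-zero form $\phi\in X^*$ \emph{monotone} if every open half-plane $P\subseteq X^*$ bounded by $\RR\phi$ has the following property: if the restricted roots in $P$ closest in angle to $-\phi$ lie in $\Sigma^X$, then all restricted roots in $P$ do.

\begin{lemma}\label{lem:extend}
Let $\Gamma$ be adapted, with $X=X_\Gamma\in L(\Ac_\Ic)$. If $K\in\Ac_\Ic^X$ is the kernel of a monotone form $\phi$, then $\Gamma$ extends to an adapted base of $\Phi_K$.
\end{lemma}

\begin{proof}
Choose $\gamma$ as in (R1). If $\gamma\in\Sigma$, then (A2) gives $\Phi_K\setminus\Phi_X\subseteq\Sigma\cup-\Sigma$, contrary to $K\in\Ac_\Ic^X$. Since $K\in L(\Ac_\Ic)$, condition (A1) holds for $\Gamma\cup\{\gamma\}$.

Let $\beta\in\Sigma$ be such that $\Gamma\cup\{\gamma,\beta\}$ is a partial base. A root restricts on $K$ to a positive multiple of $\beta|_K$ if and only if its restriction to $X$ lies in $P=\RR\phi+\RR_{>0}\beta|_X$. All such roots are non-negative combinations of $\Gamma\cup\{\gamma,\beta\}$, so $\beta|_X$ is closest to $-\phi$. It lies in $\Sigma^X$, by (A2) for $\Gamma$. As $\phi$ is monotone, all these roots lie in $\Sigma$. Thus $\beta|_K\in\Sigma^K$.
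\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:idealShi}]
By Proposition \ref{prop:lift}, we need an adapted witness for $\Ic$.

Suppose that we have one adapted partial base in the root system of each component of the support. Then their union is adapted in $\Phi$. Indeed, if $\beta$ in (A2) belongs to one of these root systems, then so do all roots involved. If it belongs to none, then all roots involved are positive and outside the span of the support, so they lie in $\Sigma$. Adapted witnesses for the components can therefore be interleaved. So we may assume that $\Delta\subseteq\Ic$ and that $\Phi$ is not of type $E$.

\medskip
Case 1. Suppose that $\Phi$ is of classical type. Start with the graph $G_0=G_\Ic$ of Section \ref{ssec:classical}, and put $G_{i+1}=G_i''$. This gives a witness $X_0\supset X_1\supset\cdots$ with $\Ac_\Ic^{X_i}=\Bc(G_i)$, where $X_{i+1}$ is the kernel of a form $\phi=x_a+x_b$ on $X_i$. By Lemma \ref{lem:extend}, it suffices to show that each $\phi$ is monotone.

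Every restricted root of $\Phi$ on $X_i$ is a positive multiple of a root $\psi$ of type $B$ on $X_i$. We claim that it lies in $\Sigma^{X_i}$ if and only if $\psi\in\Sigma(G_i)$. If $\psi\in\Sigma(G_i)$, this follows from the last statement of Lemma \ref{lem:triple}(b) by induction on $i$. Conversely, if the restricted root lies in $\Sigma^{X_i}$, then $\ker\psi\notin\Bc(G_i)$, so $\psi$ or $-\psi$ lies in $\Sigma(G_i)$. The first implication excludes $-\psi$.

By Lemma \ref{lem:triple}(a), monotonicity can now fail only in the class (ii). It would require that $a\sim-b$ and $a\not\sim0$, and that no positive multiple of $-x_b$ is a restricted root of $\Phi$. The last condition forces $\Phi$ to be of type $A$ or $D$, and $X_i$ to lie in no coordinate hyperplane. (In type $A$, $X_i$ contains $(1,\ldots,1)$. In type $D$, if $x_p$ vanishes on $X_i$, then $-x_b$ is the restriction of a root $x_p-x_b$.)

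So the original vertex $0$ has not been deleted, and $\lambda_0=\frac12$. From $\lambda_a+\lambda_{-b}>0$ we see that $a$ or $-b$ is adjacent to $0$. Since $a$ precedes $-b$, we get $a\sim0$, a contradiction.

\medskip
Case 2. Suppose that $\Phi$ is of type $G_2$ or $F_4$. We first construct the chain down to a flat $X$ of dimension $2$. In type $G_2$ take $X=V$.

In type $F_4$, let $\exp(\Ac_\Ic)=(e_1,\ldots,e_4)_\le$, and let $k$ be the largest height attained by at least two roots of $\Ic$. The proof of \cite[Cor.~3.6]{MRT24} gives $\beta,\beta'\in\Ic$ of height $k$ such that the restrictions of $\Ac_\Ic$ to $H_\beta$ and to $X=H_\beta\cap H_{\beta'}$ are free with exponents $(e_1,e_2,e_3)$ and $(e_1,e_2)$. By (M2), no element of $\Delta_X\subseteq\Ic$ has height less than $k$. Hence $\Delta_X=\{\beta,\beta'\}$. So $\{\beta\}\subset\{\beta,\beta'\}$ is a chain of adapted partial bases.

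Any line of $\Ac_\Ic^X$ continues the witness, and in dimension one every non-zero form is monotone. So it remains to find a monotone form which defines a line of $\Ac_\Ic^X$.

Averaging a strictly dominant point over the Weyl group of $\Phi_X$ gives a point $u\in X$ on which all of $\Sigma^X$ is positive. Perturb $u$ so that no restricted root vanishes on it. Let $\phi_1,\ldots,\phi_s$ represent the rays of restricted roots which are positive on $u$, in angular order.

If $K=\ker\phi_i$ is not in $\Ac_\Ic^X$, then $\Delta_X\subseteq\Delta_K$ by \eqref{eq:standard}. So the positive roots in $\Phi_K\setminus\Phi_X$ restrict to a single ray, and they lie in $\Sigma$. It follows that $\ker\phi_i\in\Ac_\Ic^X$ if and only if $\phi_i\notin\Sigma^X$.

If this holds for some $1<i<s$, then the rays next to $-\phi_i$ are those of $-\phi_{i\pm1}$. These are not in $\Sigma^X$, so $\phi_i$ is monotone. Otherwise the essential arrangement $\Ac_\Ic^X$ consists of $\ker\phi_1$ and $\ker\phi_s$. The rays next to $-\phi_1$ are those of $-\phi_2$ and $\phi_s$. These are not in $\Sigma^X$, so $\phi_1$ is monotone.
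\end{proof}

\section{An MAT-free graphic arrangement which is not flag-accurate}\label{sec:graph}

The graphic arrangement $\Ac_G$ of a simple graph $G$ consists of the hyperplanes $x_i=x_j$ for the edges $ij$ of $G$. Restricting to one of them corresponds to contracting the edge. By a theorem of Tran and Tsujie \cite[Thm.~2.10]{TT23}, $\Ac_G$ is MAT-free if and only if $G$ is strongly chordal.

Suppose that $G$ consists of a clique of size $r$ and pairwise non-adjacent \emph{outer} vertices of degrees $s_1,\ldots,s_p$. Then $G$ is chordal, and $\Ac_G$ is supersolvable with
\begin{equation}\label{eq:split}
\exp(\Ac_G)=(0,1,\ldots,r-1,s_1,\ldots,s_p).
\end{equation}

\begin{definition}\label{def:G}
Let $G$ consist of a clique on $\{1,\ldots,12\}$ and five outer vertices $u_A$. Here $A$ runs over the integer intervals
\[
[1,9],\quad[4,12],\quad[1,6],\quad[4,9],\quad[7,12],
\]
and $u_A$ is adjacent exactly to the elements of $A$.
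\end{definition}

\begin{lemma}\label{lem:MATfree}
The arrangement $\Ac_G$ is MAT-free.
\end{lemma}

\begin{proof}
Give a clique edge $ij$ the label $|i-j|$. Give the edge joining $u_{[p,q]}$ to $i$ the label $i-p+1$. Let $\pi_k$ be the set of edges with label $k$.

The set $\pi_k$ consists of one path on each residue class modulo $k$, together with pendant edges joining $u_{[p,q]}$ to $p+k-1$ whenever $p+k-1\le q$. It is a forest, which is (M1). An edge with a smaller label joins either two integers at distance less than $k$, or $u_{[p,q]}$ and an integer $i$ with $p\le i<p+k-1$. In both cases its ends lie in different components of the forest. This is (M2).

Condition (M3) says that an edge with label $k$ lies in exactly $k-1$ triangles whose other two edges have smaller labels. For the edge joining $i$ and $i+k$, the third vertices are $i+1,\ldots,i+k-1$. No outer vertex qualifies, since its edge to $i+k$ would have label greater than $k$. For the edge joining $u_{[p,q]}$ and $p+k-1$, the third vertices are $p,\ldots,p+k-2$.
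\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MAT}]
In view of Lemma \ref{lem:MATfree}, it remains to show that $\Ac_G$ is not flag-accurate. A witness would give a sequence of edge contractions from $G$ to a single vertex, each of which removes a largest exponent and leaves the others unchanged.

Contracting an edge at an outer vertex just deletes that vertex. Contracting a clique edge merges two clique vertices, and lowers by one the degree of each outer vertex adjacent to both. So every graph in the sequence consists of a clique and some outer vertices. The clique vertices are the blocks of a partition of $\{1,\ldots,12\}$. Let $P_r$ be the partition with $r$ blocks which occurs in the sequence. Then $P_r$ refines $P_{r-1}$.

Consider a step at which the clique has size $r$, and an outer vertex of degree $s\le r-2$. This step cannot delete the vertex, since $s$ is not a largest exponent in \eqref{eq:split}. Nor can it merge two of its neighbours, since that would increase the number of exponents smaller than $s$. It follows that
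\begin{equation}\label{eq:rainbow}
\text{the elements of $A$ lie in distinct blocks of $P_{|A|+1}$}
\end{equation}
for each of the five intervals $A$.

Apply \eqref{eq:rainbow} to $[1,9]$ and $[4,12]$. It shows that each non-trivial block of $P_{10}$ consists of one element of $[1,3]$ and one element of $[10,12]$. There are exactly two such blocks, say $\{i,j\}$ and $\{i',j'\}$, with $i,i'\in[1,3]$ and $j,j'\in[10,12]$. Consider the eight blocks
\[
\{i,j\},\ \{i',j'\},\ \{4\},\ \{5\},\ \{6\},\ \{7\},\ \{8\},\ \{9\}
\]
of $P_{10}$. Any two of them meet a common interval among $[1,6]$, $[4,9]$ and $[7,12]$. By \eqref{eq:rainbow}, they lie in eight distinct blocks of $P_7$. This is impossible.
\end{proof}

\begin{remark}
The least rank of an MAT-free arrangement which is not flag-accurate lies between $5$ and $16$, by \cite[Cor.~3.6]{MRT24} and Theorem \ref{thm:MAT}. We do not know its value.
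\end{remark}

\end{document}
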